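\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\U}{\mathbb U}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}

\title{Optimal H\"older stability in an inverse problem for semi-linear wave equations on Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

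\begin{document}
\maketitle

\begin{abstract}
We determine how stably the potential $q$ in $\square_gu+qu^m=0$ can be recovered from the Dirichlet-to-Neumann map on a globally hyperbolic Lorentzian manifold. For every integer $m\geq2$ we prove a H\"older estimate on compact subsets of the causally accessible region, with no condition on the geodesics or on the shape of the boundary. For $m\geq3$ the exponent is independent of $m$ and at least $1/4$. The previous estimate in this setting required $m\geq4$ and had an exponent below $1/19$. Our exponent is optimal on every such manifold when the measurement time is short; for $m=2$ this last statement excludes very weak norms for the error. We also find the optimal exponent, which is larger, at points from which all light rays reach the boundary transversally and before their cut points.
\end{abstract}

\section{Introduction}
Let $(N,g)$ be a globally hyperbolic Lorentzian manifold of dimension $n+1\geq3$. By \cite{BS} we may write $N=\R\times M$ and $g=-\beta\,dt^2+g_t$, where $\beta>0$, the $g_t$ are Riemannian metrics, and the level sets of $t$ are Cauchy surfaces. Fix $T>0$ and a compact $n$-dimensional submanifold $\Omega\subset M$ with smooth non-empty boundary, and put
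\[
Q=[0,T]\times\Omega,\qquad \Sigma=[0,T]\times\p\Omega,\qquad \Sigma^\circ=(0,T)\times\p\Omega.
\]
With $\square_g=-\operatorname{div}_g\nabla$ and an integer $m\geq2$, the equation we study is
\begin{equation}\label{eq:main}
\begin{cases}
\square_gu+qu^m=0&\text{in }Q,\\
u=f&\text{on }\Sigma,\\
u=\p_tu=0&\text{at }t=0.
\end{cases}
\end{equation}
For small $f\in H_0^{s+1}(\Sigma)$ with $s+1>(n+1)/2$ it has a unique small solution, and the Dirichlet-to-Neumann (DN) map is $\Lambda_q(f)=\p_\nu u|_\Sigma\in H^s(\Sigma)$. We ask how far apart two potentials can be if their DN maps differ by at most $\delta$. Finite speed of propagation confines the question to
\[
\U=I^+(\Sigma)\cap I^-(\Sigma)\cap Q.
\]

For linear wave equations, time-dependent potentials are usually recovered through the light ray transform, whose inversion needs geometric assumptions; see \cite{FIKO}. Kurylev, Lassas and Uhlmann \cite{KLU} discovered that a non-linearity can remove such difficulties, and introduced the higher order linearization method. Uniqueness theorems for lower order and non-linear terms followed in \cite{LUW,CLOP,FO,HUZ}, and recently in \cite{CLZ26}. In \cite{HUZ,CLZ26} the quadratic coefficient is the most difficult one and is obtained from interactions of four waves. For convex domains in Minkowski space, Anttila and Tyni \cite{AT} prove uniqueness in $\U$ for rough coefficients and non-integer powers.

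H\"older stability for \eqref{eq:main} is due to Lassas, Liimatainen, Potenciano-Machado and Tyni. They treated Minkowski space in \cite{LLPT22}. For general $(N,g)$ and $m\geq4$ they proved \cite[Theorem 1]{LLPT} an estimate on compact subsets of $\U$ with the exponent
\begin{equation}\label{eq:old}
\frac{8(m-1)}{2m(m-1)(8s-n+13)+2m-1}<\frac1{19}.
\end{equation}
To our knowledge this is still the best result in that generality. In Minkowski space, Chen, Lu and Zhang \cite{CLZ25} obtained H\"older stability for a linear potential and a cubic coefficient from source-to-solution data. He and Lu \cite{HL} obtained the exponent $1/(4m(s+2)+n+8)$, $m\geq3$, for a linearized Neumann-to-Dirichlet map. General mechanisms of instability are studied in \cite{KRS}.

\subsection{Main results}
Throughout, $m\geq2$ and $s$ are integers with $s+1>(n+1)/2$, the number $r\leq s$ is real, $k\geq s+1$ is an integer, and $c_0>0$. We fix $\eps_0>0$ so small that $\Lambda_q$ is defined on a neighbourhood of the closed ball of radius $2\eps_0$ whenever $\norm q_{C^k(Q)}\leq c_0$. Our hypothesis is
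\begin{equation}\label{eq:hyp}
\begin{gathered}
\norm{q_1}_{C^k(Q)}\leq c_0,\qquad\norm{q_2}_{C^k(Q)}\leq c_0,\\
\norm{\Lambda_{q_1}(f)-\Lambda_{q_2}(f)}_{H^r(\Sigma)}\leq\delta
\quad\text{for all }f\in H_0^{s+1}(\Sigma)\text{ with }\norm f_{H^{s+1}(\Sigma)}\leq\eps_0.
\end{gathered}
\end{equation}
For $k=s+1$ this is the hypothesis of \cite{LLPT}. As there, boundary values may be complex; for real ones see Remark \ref{rem:real}. Set
\[
\mu=2s+3-\frac n2-r_m,\qquad
r_m=\begin{cases}r,&m=2,\\ \max(r,-s-1),&m\geq3.\end{cases}
\]

\begin{theorem}[Stability estimate]\label{thm:stab}
For every compact $W\subset\U$ there is $C>0$, independent of $q_1,q_2$ and $\delta>0$, such that \eqref{eq:hyp} implies
\[
\norm{q_1-q_2}_{L^\infty(W)}\leq C\delta^\sigma,\qquad\sigma=\frac k{k+\mu}.
\]
\end{theorem}

The set $W$ may meet $\Sigma$. If $m\geq3$, then $\mu\leq3k$ and so $\sigma\geq1/4$. For example, if $n=3$, $m=4$, $s=r=2$ and $k=3$, the exponent $24/631$ in \eqref{eq:old} is replaced by $6/13$. The proof uses only the $m$th derivative of the DN map at zero, even when $m=2$.

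To state the converse we use the following condition.
\begin{itemize}
\item[(H)] There is a point $p_*\in\overline\U$ in the interior of $Q$ such that exactly one lightlike geodesic through $p_*$ meets $\Sigma$ in the past of $p_*$, exactly one meets $\Sigma$ in the future of $p_*$, and these two geodesics are different.
\end{itemize}
By Lemma \ref{lem:H}, it holds for every $(N,g)$ and $\Omega$ if $T$ is small enough. For product metrics $-dt^2+g_0$ it holds whenever $T<2\max_\Omega\operatorname{dist}(\cdot,\p\Omega)$.

\begin{theorem}[Optimality]\label{thm:opt}
Assume {\rm(H)}. If $m=2$, assume also that $r\geq s+1-2k$. Then there are a compact set $W\subset\U$ and $c>0$ such that, for every small $\delta>0$, some real smooth $q_1,q_2$ supported in $W$ satisfy \eqref{eq:hyp} and
\[
\norm{q_1-q_2}_{L^\infty(W)}\geq c\,\delta^\sigma.
\]
\end{theorem}

The exponent improves on sets that are seen from the boundary in all directions.

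\begin{theorem}[Full visibility]\label{thm:vis}
Let $r\geq-s-1$, and put $\mu_0=s+2-r$ and $\sigma_0=k/(k+\mu_0)$.
\begin{enumerate}
\item[\rm(a)] Let $W\subset\U\setminus\Sigma$ be compact. Suppose that every future-directed lightlike geodesic from every $p\in W$ meets $\Sigma^\circ$, that the first intersection is transversal, and that some later point of the geodesic is not in $I^+(p)$. Then Theorem \ref{thm:stab} holds with $\sigma_0$ in place of $\sigma$.
\item[\rm(b)] For every $(N,g)$, $\Omega$, $T$ and every compact $W\subset\U$ with non-empty interior, the conclusion of Theorem \ref{thm:opt} holds with $\sigma_0$ in place of $\sigma$.
\end{enumerate}
\end{theorem}

Part (a) applies, for instance, to convex $\Omega$ in Minkowski space if $t<T-\operatorname{diam}\Omega$ on $W$. Thus, for $r\geq-s-1$, the best exponent on a compact set with interior always lies in $[\sigma,\sigma_0]$, and both endpoints occur. We do not determine it for every individual $W$. Nor do we determine the optimal exponent when $m=2$ and $r<s+1-2k$.

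\subsection{Sketch of the proofs}
Put
\[
a=s+1-\frac n2,\qquad b=-r-\frac n2,\qquad b_m=-r_m-\frac n2 .
\]
Then $a\geq1$ since $s$ is an integer, $b_m=\min(a,b)$ for $m\geq3$, and
\begin{equation}\label{eq:mu}
\mu=n+1+2a+b_m,\qquad\mu_0=n+1+a+b.
\end{equation}
Cauchy's estimate bounds $\int(q_1-q_2)v_0v_1\cdots v_m$ linearly in $\delta$, where $v_1,\dots,v_m$ are linear waves sent from $\Sigma$ and $v_0$ is a backward wave. In place of Gaussian beams we use waves of frequency $\lambda$ that focus on a ball of radius $1/\lambda$. If such a wave has size one at the focus, its boundary value has norm $\lambda^a$ in $H^{s+1}$ and $\lambda^b$ in $H^{-r}$. In general only narrow cones of directions connect a point with $\Sigma$. Every non-zero covector is a sum of three covectors from these cones, but not always of two. This is the reason for \eqref{eq:mu}. A similar count appears in Beals' work \cite{Beals} on the spreading of singularities.

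Three lightlike covectors with zero sum are parallel, so this argument misses the low frequencies of $q_1-q_2$. For them we use two waves with opposite phases, which give integrals along light rays as in the linear theory. For $v_0$ we take a progressing wave \cite{Fr}; such waves are mentioned in \cite{AT} as a possible tool on manifolds. This turns the ray integrals into a Volterra equation, and no light ray transform has to be inverted.

For the lower bounds we take $q_2=-q_1$, concentrated at scale $1/\lambda$ and oscillating in a direction that two waves cannot produce. Terms of even order in the potential cancel. The leading part of the cubic term is removed with the Borsuk--Ulam theorem, a familiar device for lower bounds in approximation theory.

\subsection{Preliminary definitions}
Our causal notation is that of \cite{ON}. By global hyperbolicity the relation $\leq$ is closed, and $J^+(Z)\cap J^-(Z')$ is compact for compact $Z,Z'$. We use \cite[Theorem 10.51]{ON} in the following form.
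\begin{itemize}
\item[(F)] If a causal curve joins a spacelike submanifold $S$, possibly a point, to a point $x$, and no timelike curve does, then the curve is a lightlike geodesic, up to parametrization, which is normal to $S$ and has no focal point of $S$ before $x$.
\end{itemize}
The set of non-zero lightlike covectors at $p$ is $\cC_p$. An \emph{optical function} is a smooth real function $\phi$ with $d\phi\neq0$ and $g(d\phi,d\phi)=0$. Its \emph{rays}, the integral curves of $\nabla\phi$, are lightlike geodesics. It is monotone along causal curves in its domain, and constant along such a curve only if the curve is a ray.

The space $H^r(\Sigma)$ consists of restrictions from $\R\times\p\Omega$, and $H_0^{s+1}(\Sigma)$ is the closure of $C_c^\infty(\Sigma^\circ)$. For $f\in C_c^\infty(\Sigma^\circ)$ we write $\norm f_{(\alpha)}$ for its norm in $H^\alpha(\R\times\p\Omega)$. The norm of $H^r(\Sigma)$ is then dual to $\norm\cdot_{(-r)}$. The energy spaces are $E^j=\bigcap_{i\leq j}C^i([0,T];H^{j-i}(\Omega))$. For $j>n/2$ we have $E^j\subset L^\infty$ and $E^j\cdot E^i\subset E^i$, $0\leq i\leq j$. Constants and neighbourhoods never depend on $q_1,q_2,\delta$ or the frequency $\lambda$.

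\subsection*{Structure of the paper}
Section \ref{sec:fwd} reduces \eqref{eq:hyp} to an estimate for linear waves. Sections \ref{sec:geo} and \ref{sec:waves} construct the geodesics and the waves. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}.

\section{The forward problem and its linearization}\label{sec:fwd}
\begin{proposition}[\cite{LLT}, {\cite[Proposition 1]{LLPT}}]\label{prop:lin}
Let $j\geq0$ be an integer, and let $F\in E^j$, $f\in H^{j+1}(\Sigma)$ and $(u_0,u_1)\in H^{j+1}(\Omega)\times H^j(\Omega)$ satisfy the compatibility conditions. Then $\square_gu=F$ has a unique solution with boundary value $f$ and initial data $(u_0,u_1)$. The pair $(u,\p_\nu u|_\Sigma)\in E^{j+1}\times H^j(\Sigma)$ depends continuously on the data.
\end{proposition}

If the initial data vanish, then $\supp u\subset J^+(\supp F\cup\supp f)$ by finite speed of propagation. In this case we write $u=GF$ if $f=0$, and call $u$ a \emph{forward solution} if $F=0$. Reversing time defines $G^*$ and \emph{backward solutions}. If $v_0$ is a backward solution with boundary value $f_0$, Green's formula reads
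\begin{equation}\label{eq:green}
\int_QFv_0\,dV_g=-\int_\Sigma f_0\,\p_\nu GF\,dS.
\end{equation}

Let $v$ be the forward solution with boundary value $f$. The small solution of \eqref{eq:main} is the fixed point of the contraction $u\mapsto v-G(qu^m)$ in $E^{s+1}$; see \cite[Lemma 1]{LLPT}. The iterates are polynomials in $f$ and converge uniformly for small $f$. Hence $\Lambda_q$ is holomorphic and bounded, uniformly in $q$, and
\begin{equation}\label{eq:taylor}
\Lambda_q(f)=\p_\nu v-\p_\nu G(qv^m)+O\big(\norm f_{H^{s+1}}^{2m-1}\big)\quad\text{in }H^s(\Sigma).
\end{equation}

\begin{lemma}\label{lem:key}
Assume \eqref{eq:hyp}. Let $v_0$ be a backward solution and $v_1,\dots,v_m$ forward solutions, with boundary values $f_j\in C_c^\infty(\Sigma^\circ)$. Then
\begin{equation}\label{eq:key}
\Big|\int_Q(q_1-q_2)v_0v_1\cdots v_m\,dV_g\Big|\leq C\delta\,\norm{f_0}_{(-r)}\prod_{j=1}^m\norm{f_j}_{(s+1)}.
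\end{equation}
\end{lemma}
\begin{proof}
Normalize $f_1,\dots,f_m$. The $H^r(\Sigma)$-valued function $(\Lambda_{q_1}-\Lambda_{q_2})(\sum z_jf_j)$ is holomorphic and bounded by $\delta$ for $|z_j|\leq\eps_0/m$. By \eqref{eq:taylor}, its coefficient of $z_1\cdots z_m$ is $-m!\,\p_\nu G((q_1-q_2)v_1\cdots v_m)$. Apply Cauchy's estimate and \eqref{eq:green}.
\end{proof}

\begin{remark}\label{rem:real}
Suppose that \eqref{eq:hyp} is known only for real $f$, and $\delta\leq1$. The function $(\Lambda_{q_1}-\Lambda_{q_2})(zf)$ is bounded for $|z|\leq2$, so its Taylor polynomial of degree $l$ is $O(\delta+2^{-l})$ on $[-1,1]$. By Bernstein's inequality its $m$th coefficient is $O(l^m(\delta+2^{-l}))$. Choosing $l\simeq m+|\log_2\delta|$ and polarizing gives \eqref{eq:key} with $\delta(1+|\log\delta|)^m$ in place of $\delta$. Our upper bounds use the DN maps only through \eqref{eq:key}, so they hold for real data with this substitution. The lower bounds apply unchanged.
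\end{remark}

\section{Lorentzian geometry tools}\label{sec:geo}
A compact lightlike geodesic segment $\gamma\subset(0,T)\times M$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] $J^+(\gamma)\cap J^-(\gamma)=\gamma$;
\item[(A2)] $\gamma$ is a ray of an optical function defined near $\gamma$;
\item[(A3)] $\gamma$ meets $\Sigma$ exactly once, transversally and not at an endpoint.
\end{itemize}
It is \emph{incoming} if its past endpoint lies outside $Q$, and \emph{outgoing} otherwise. A segment \emph{through} $p$ contains $p$, but not as an endpoint. Let $\cI_p\subset\cC_p$ consist of all non-zero real multiples of the covectors $\dot\gamma^\flat$ at $p$ of incoming admissible segments through $p$. Define $\cO_p$ in the same way from outgoing segments.

Suppose that $Z$ is compact and $J^+(Z)\cap J^-(Z)=Z$. Then every neighbourhood $O$ of $Z$ contains a neighbourhood $O'$ with
\begin{equation}\label{eq:convex}
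J^+(O')\cap J^-(O')\subset O.
\end{equation}
Otherwise there would be $x_i\leq y_i\leq x_i'$ with $x_i,x_i'$ approaching $Z$ and $y_i\notin O$, whereas the $y_i$ have a limit point in $J^+(Z)\cap J^-(Z)$. Now let $\phi$ be any optical function on $O$. A causal curve between two points of $O'$ with the same value of $\phi$ stays in $O$, and is therefore a ray. Consequently
\begin{equation}\label{eq:rays}
\text{every segment of a ray of $\phi$ contained in $O'$ satisfies (A1).}
\end{equation}

\begin{lemma}\label{lem:phase}
The sets $\cI_p$ and $\cO_p$ are open in $\cC_p$. Moreover, let $\gamma$ be an admissible segment through $p$, and let $\xi\neq0$ be a multiple of $\dot\gamma^\flat$ at $p$.
\begin{enumerate}
\item[\rm(i)] There are optical functions $\phi(\cdot,\eta)$ on a fixed neighbourhood of $\gamma$, smooth in small $\eta\in\R^n$, such that $d_x\phi(p,0)=\xi$ and $\eta\mapsto d_x\phi(p,\eta)$ is a local parametrization of $\cC_p$. The mixed Hessian $\p_x\p_\eta\phi$ of the restriction to $x\in\Sigma$ is invertible near $\gamma\cap\Sigma$.
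\item[\rm(ii)] Let $\gamma'$ be a lightlike geodesic through $p$ in a different direction. No point of $\gamma'$ later than $p$ lies in $J^-(\gamma)$, and no earlier point lies in $J^+(\gamma)$. In particular $\gamma\cap\gamma'=\{p\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scale the function $\phi$ in (A2) so that $d\phi(p)=\xi$. Let $x'$ be local coordinates on the slice $t=t(p)$. Solve the eikonal equation by characteristics, on the same branch, with initial value $\phi+\eta\cdot x'$ on this slice. For $\eta=0$ the characteristics parametrize a closed tube around a slight extension of $\gamma$ by an embedding. This persists for small $\eta$ and defines $\phi(x,\eta)$. The spatial part of $d_x\phi(p,\eta)$ is that of $\xi$ plus $\eta$. Differentiating the eikonal equation shows that $\p_\eta\phi$ is constant along rays, and it equals $x'$ on the slice. It is therefore a coordinate system on any hypersurface transversal to the rays. This proves (i).

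For small $\eta$, the ray of $\phi(\cdot,\eta)$ through $p$, taken over the time interval of $\gamma$, satisfies (A3) by transversality and (A1) by \eqref{eq:rays}. This proves openness. If (ii) failed at a point, the part of $\gamma'$ between that point and $p$ would lie in $J^+(\gamma)\cap J^-(\gamma)=\gamma$.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $p$ be an interior point of $Q$. Let $\gamma$ be a future-directed lightlike geodesic from $z_0\notin Q$, $t(z_0)>0$, to $p$, which meets $\Sigma$ exactly once and transversally. If $z_0\notin I^-(p)$, then $\dot\gamma^\flat\in\cI_p$. The time-reversed statement holds for $\cO_p$.
\end{lemma}
\begin{proof}
Take $z_0<z_1<z_2$ on $\gamma$ outside $Q$, and let $\gamma_2$ be the part from $z_2$ to $p$. A causal curve from $z_2$ to $p$, preceded by the part of $\gamma$ from $z_0$ to $z_2$, is an unbroken geodesic by (F). Thus $\gamma_2$ satisfies (A1). No point $x\in\gamma_2$ is conjugate to $z_1$, since (F), applied backwards from $x$, would give $z_0\ll x\leq p$.

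Hence the exponential map has a smooth inverse branch $\exp_z^{-1}x$ for $z$ near $z_1$ and $x$ near $\gamma_2$. Put $D(z,x)=g(\exp_z^{-1}x,\exp_z^{-1}x)$. By the Gauss lemma, where $D=0$ its gradients in $z$ and $x$ are non-zero and tangent to the connecting lightlike geodesic. Write $z_1=(t_1,x_1)$. As $\p_t$ is timelike, the implicit function theorem solves $D((\phi(x),x_1),x)=0$ near $\gamma_2$, with $\phi=t_1$ on $\gamma_2$. The differential $d\phi$ is a non-zero multiple of $d_xD$, so (A2) holds. By \eqref{eq:rays}, a slight extension of $\gamma_2$ beyond $p$ is admissible.
\end{proof}

The next proof starts from the boundary optimal geodesics introduced in \cite{LLPT}.

\begin{lemma}\label{lem:exist}
If $p\in\U$, then $\cI_p$ and $\cO_p$ are non-empty.
\end{lemma}
\begin{proof}
By symmetry we consider $\cI_p$. If $p\in\Sigma$, take a short lightlike segment entering $Q$ transversally at $p$. It satisfies (A2) by local solvability of the eikonal equation, and (A1) by \eqref{eq:rays} with $Z=\{p\}$.

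Otherwise let $z$ maximize $t$ on $\Sigma\cap J^-(p)$, and put $t_*=t(z)$. Since $I^-(p)$ is open and meets $\Sigma$, we have $0<t_*<t(p)<T$, and $S=\{t_*\}\times\p\Omega$ is disjoint from $I^-(p)$. By (F) there is a lightlike geodesic $\gamma$ from $z$ to $p$ normal to $S$. It is transversal to $\Sigma$, because the normal of $S$ within $\Sigma$ is timelike. By maximality it meets $\Sigma$ only at $z$.

The restriction of $\dot\gamma^\flat$ to $T_z\Sigma$ is a multiple of $dt$. Hence near $z$ there is an optical function $\psi$ which equals $t$ on $\Sigma$ and has $\gamma$ as a ray. Extend $\gamma$ backwards to a point $z_0$ close to $z$. A timelike curve from $z_0$ to $p$ would meet $\Sigma$ at some $z'$ with $t(z')\leq t_*$. As $t_*-t(z_0)$ is small, it would remain in the domain of $\psi$ until $z'$. Then $t_*=\psi(z_0)<\psi(z')=t(z')$, a contradiction. So Lemma \ref{lem:crit} applies.
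\end{proof}

The following is a variant of the decompositions of lightlike covectors used in \cite{CLOP,HUZ}.

\begin{lemma}\label{lem:sum}
Let $\cI,\cO\subset\cC_p$ be non-empty, open, and invariant under multiplication by non-zero reals. Every covector $\xi\neq0$ is a sum of linearly independent covectors $\xi_1,\xi_2\in\cI$ and $\xi_3\in\cO$.
\end{lemma}
\begin{proof}
Since $n\geq2$, no open part of $\cC_p$ lies in a two-dimensional subspace. Choose $\omega\in\cI$ and $\omega'\in\cO$ with $\xi,\omega,\omega'$ independent, and put $\zeta_c=\xi-c\omega'$. As $g(\omega,\omega')\neq0$, there is exactly one $c_*$ with $g(\zeta_{c_*},\omega)=0$. The covector $\zeta_{c_*}$ is not parallel to $\omega$ and hence is spacelike. For $c\neq c_*$ let $\tau=g(\zeta_c,\zeta_c)/(2g(\zeta_c,\omega))$. Then $\zeta_c-\tau\omega$ is lightlike, and $|\tau|\to\infty$ as $c\to c_*$. For $c\neq0$ close to $c_*$ we may take $\xi_1=\tau\omega$, $\xi_2=-\tau(\omega-\zeta_c/\tau)$ and $\xi_3=c\omega'$.
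\end{proof}

\section{Progressing waves}\label{sec:waves}
Let $\gamma$ be an incoming admissible segment through $p$, with optical function $\phi$. Label nearby rays by the coordinates $y\in\R^n$ of their intersection with the slice $t=t(p)$, so that $y=0$ on $\gamma$. Let $\cN$ be a thin tube $\{|y|\leq\eps_1\}$ over the time interval of $\gamma$. Let $\kappa(t)$ be a cutoff supported in the interior of this interval and equal to one except on two short end intervals. The part of $\cN$ over the first end interval lies outside $Q$. The part over the other one is the \emph{inner end} $\cE$.

Put $\mathcal TA=-2g(d\phi,dA)+(\square_g\phi)A$. Given an \emph{initial amplitude} $\chi\in C_c^\infty(\{|y|<\eps_1\})$, solve along the rays
\[
\mathcal TA_0=0,\qquad\mathcal TA_j=-\square_gA_{j-1}\quad(j\geq1),
\]
with $A_0=\chi$ and $A_j=0$ on the slice. These functions are supported on the rays through $\supp\chi$. Given smooth functions $h_j$ of one variable with $h_j'=h_{j-1}$, set
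\[
U=\kappa\sum_{j=0}^JA_j\,h_j(\phi),
\]
extended by zero outside $\cN$. Let $v$ be the forward solution with boundary value $U|_\Sigma\in C_c^\infty(\Sigma^\circ)$. Since $\square_g(Ah(\phi))=h'(\phi)\mathcal TA+h(\phi)\square_gA$, we have $\square_gU=\kappa h_J(\phi)\square_gA_J$ in $Q\setminus\cE$. Therefore
\begin{equation}\label{eq:prog}
v=U-G\big(\kappa h_J(\phi)\square_gA_J\big)\ \text{ in }Q\setminus J^+(\cE),\qquad\supp v\subset J^+(\supp U).
\end{equation}
Outgoing segments give backward solutions in the same way, with $G^*$ and $J^-$.

For real $\lambda$ with $|\lambda|\geq1$, the choice $h_j(\phi)=(i\lambda)^{-j}e^{i\lambda\phi}$ gives the \emph{wave of frequency $\lambda$}, denoted by $v^\lambda$. Write $A^\lambda=\kappa\sum_{j\leq J}(i\lambda)^{-j}A_j$. Proposition \ref{prop:lin} yields
\begin{equation}\label{eq:wkb}
v^\lambda=e^{i\lambda\phi}A^\lambda+O(|\lambda|^{s-J})\ \text{ in }Q\setminus J^+(\cE),\qquad
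\norm{v^\lambda}_{L^\infty}+\norm{v^\lambda|_\Sigma}_{(s+1)}\leq C|\lambda|^{s+1}.
\end{equation}
Unless stated otherwise we take $\chi(0)=1$. Fixing a large $\lambda$ and normalizing, we obtain for each $p\in\U$ a smooth forward solution $\hat v$ with $\hat v(p)=1$. The same applies to backward solutions.

All of this is uniform in small $\eta$ for the family $\phi(x,\eta)$ of Lemma \ref{lem:phase}. Superposition in $\eta$ gains a factor $|\lambda|^{-n/2}$.

\begin{lemma}\label{lem:trace}
For $w$ supported in a small fixed ball about $0\in\R^n$, the boundary value $f$ of $\int v^\lambda(\cdot,\eta)w(\eta)\,d\eta$ satisfies
\[
\norm f_{(\alpha)}\leq C_\alpha|\lambda|^{\alpha-n/2}\norm w_{L^2},\qquad\alpha\in\R.
\]
\end{lemma}
\begin{proof}
We prove this for $\int e^{i\lambda\phi}Bw\,d\eta$, where $B(x,\eta)$ ranges over a bounded set of smooth amplitudes supported near $(\gamma\cap\Sigma)\times\{0\}$. For $\alpha=0$ it is H\"ormander's $L^2$ estimate for phases with invertible mixed Hessian \cite[Chapter IX, \S1.1]{Stein}. Differentiation gives it for $\alpha\in\N$. The vector field $\p_t$ is tangent to $\Sigma$, and $\p_t\phi\neq0$. With $B'=B/(i\p_t\phi)$ we have
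\[
e^{i\lambda\phi}B=\lambda^{-1}\p_t(e^{i\lambda\phi}B')-\lambda^{-1}e^{i\lambda\phi}\p_tB'.
\]
This gives the negative integers by induction. Interpolation gives all $\alpha$.
\end{proof}

\begin{remark}\label{rem:product}
Consider one outgoing segment and some incoming segments through $p$, all in different directions. Take the tubes thin and their ends short. By Lemma \ref{lem:phase}(ii) and closedness of $\leq$, the causal future of each incoming inner end misses the support of the backward solution. Likewise the causal past of the outgoing inner end misses the incoming tubes. In a product of the backward solution with forward ones we may therefore use the expansion \eqref{eq:wkb} on all of $Q$, first for the forward factors and then for the backward one. Any two of the tubes intersect only in an arbitrarily small neighbourhood of $p$. Thus reflections and repeated intersections of geodesics play no role.
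\end{remark}

\section{Proof of the stability estimates: Theorems \ref{thm:stab} and \ref{thm:vis}(a)}\label{sec:upper}
We may assume $\delta\leq1$. Let $q=q_1-q_2$, extended by zero outside $Q$. Near $p\in\U$ we use coordinates centred at $p$, in which $Q$ is $\{x^n\geq0\}$ if $p\in\Sigma$.

\subsection{Step 1: Representation of Fourier multipliers}
Fix $\eps\in(0,1]$. By a \emph{symbol} we mean a smooth function of $(x,y,\theta)$, depending on a large $\lambda$, each of whose derivatives is $O(\lambda^{(1-\eps)j})$, where $j$ is the number of differentiations in the last component of $\theta$. Only $\eps=1$ is needed for Theorem \ref{thm:stab}. The next lemma is a form of Kuranishi's change of variables.

\begin{lemma}\label{lem:kernel}
Let $\Phi(x,\theta)$ be smooth and real near $(0,\theta^0)$. Suppose that $\theta\mapsto d_x\Phi(0,\theta)$ is a submersion at $\theta^0$, with value $\xi^0$. There is a ball $V_1$ about $0$ such that, for any neighbourhoods $V_2\subset V_1$ of $0$ and $\Theta$ of $\theta^0$, there are neighbourhoods $V$ of $0$ and $\Xi$ of $\xi^0$ with the following property.

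Let $\cA(x,\theta)$ be a symbol on $V_1\times\Theta$ with $|\cA|\geq c>0$ on $V_2\times\Theta$. Let $\rho\in C_c^\infty(V)$, $\psi\in C_c^\infty(\Xi)$ and $R\in\N$. Then some symbol $w(y,\theta)$, with $\theta$-support in a fixed compact subset of $\Theta$, satisfies
\begin{equation}\label{eq:kernel}
\rho(x)\int e^{i\lambda(x-y)\cdot\xi}\psi(\xi)\,d\xi
=\int e^{i\lambda(\Phi(x,\theta)-\Phi(y,\theta))}\cA(x,\theta)w(y,\theta)\,d\theta+O(\lambda^{-R})
\end{equation}
uniformly for $x\in V_1$ and $y\in V$.
\end{lemma}
\begin{proof}
Write $\Psi=\Phi(x,\theta)-\Phi(y,\theta)=(x-y)\cdot Z(x,y,\theta)$ by Taylor's formula, so that $Z(0,0,\theta)=d_x\Phi(0,\theta)$. Choose $V_1$ and shrink $\Theta$ so that $\p_\theta Z$ has rank $n+1$ on the closure of $V_1\times V_1\times\Theta$. There $x-y$ is a smooth matrix times $\p_\theta\Psi$.

Complete $Z$ by linear functions $\theta'$ of $\theta-\theta^0$ to a coordinate system in $\theta$ near $\theta^0$, for $x,y$ near $0$. Insert a bump function of $\theta'$ with integral one and change variables. If $V\Subset V_2$ and $\Xi$ are small, the left side of \eqref{eq:kernel} becomes $\int e^{i\lambda\Psi}B\,d\theta$, where $B(x,y,\theta)$ is smooth and compactly supported in $\theta\in\Theta$.

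Put $w_0=B(y,y,\theta)/\cA(y,\theta)$. The symbol $B-\cA w_0$ vanishes at $x=y$, so it equals $B'\cdot\p_\theta\Psi$ for a vector of symbols $B'$. Integration by parts gives
\[
\int e^{i\lambda\Psi}B\,d\theta=\int e^{i\lambda\Psi}\cA w_0\,d\theta+\lambda^{-\eps}\int e^{i\lambda\Psi}B_1\,d\theta,
\]
where the symbol $B_1$ has $\theta$-support in the same compact set. Repeat this $\lceil R/\eps\rceil$ times.
\end{proof}

\subsection{Step 2: High frequencies}
Let $\Delta_\lambda$, $\lambda=1,2,4,\dots$, be inhomogeneous Littlewood--Paley projections on $\R^{n+1}$.

\begin{proposition}\label{prop:high}
Every $p\in\U$ has a neighbourhood $V$ such that, for $\rho\in C_c^\infty(V)$ and $R\in\N$,
\[
\norm{\Delta_\lambda(\rho q)}_{L^\infty}\leq C_{\rho,R}\,(\delta\lambda^\mu+\lambda^{-R}).
\]
If $r\geq-s-1$ and $\cO_p=\cC_p$, then $\mu$ can be replaced by $\mu_0$.
\end{proposition}
\begin{proof}
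We may take $\lambda$ large. By a partition of unity on an annulus, it suffices to treat multipliers $\psi(-D/\lambda)$ with $\psi$ supported near a given $\xi^0\neq0$. The kernel of $q\mapsto\psi(-D/\lambda)(\rho q)$ is $(\lambda/2\pi)^{n+1}$ times the left side of \eqref{eq:kernel}, and it decays rapidly in $\lambda$ for $y\notin V$. We shall construct $\Phi$, and for each $R$ a symbol $\cA$ supported in $x\in V_1$ and bounded away from zero on a neighbourhood of $(0,\theta^0)$ independent of $R$, such that
\begin{equation}\label{eq:goal}
\Big|\iint q(x)e^{i\lambda(\Phi(x,\theta)-\Phi(y,\theta))}\cA(x,\theta)w(y,\theta)\,d\theta\,dx\Big|
\leq C(\delta\lambda^{\mu-n-1}+\lambda^{-R})
\end{equation}
for all $w$ as in Lemma \ref{lem:kernel}. This will prove the proposition.

\emph{Three waves.} Take $\eps=1$, and suppose first that $r_m=r$. By Lemmas \ref{lem:exist} and \ref{lem:sum}, $\xi^0=\xi_1+\xi_2+\xi_3$ with independent $\xi_1,\xi_2\in\cI_p$ and $\xi_3\in\cO_p$. With the phases of Lemma \ref{lem:phase} put
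\[
\Phi(x,\theta)=\sum_{j=1}^3\phi_j(x,\eta_j),\qquad\theta=(\eta_1,\eta_2,\eta_3),\quad\theta^0=0.
\]
The submersion condition holds because the tangent hyperplanes of $\cC_p$ at $\xi_1$ and $\xi_2$ differ. In \eqref{eq:key} use the three corresponding waves of frequency $\lambda$, the third being $v_0$, and take all other factors equal to $\hat v$.

If $r_m\neq r$, then $m\geq3$ and $b_m=a$. In this case apply Lemma \ref{lem:sum} with $\cI=\cO=\cI_p$ and use three forward waves of frequency $\lambda$. For $v_0$ take a fixed backward solution with $v_0(p)=1$, built on an outgoing segment in a fourth direction.

In both cases Remark \ref{rem:product} shows that, for large $J$,
\begin{equation}\label{eq:product}
v_0v_1\cdots v_m\,dV_g=e^{i\lambda\Phi}\cA\,dx+O(\lambda^{-R})\,dV_g\quad\text{on }Q.
\end{equation}
Here $\cA$ is the product of the three amplitudes, the volume density, and smooth extensions of the fixed factors. It is supported in $V_1$. Up to $O(\lambda^{-1})$ it is independent of $\lambda$ and $J$, and it does not vanish at $x=0$.

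Integrate \eqref{eq:product} against $q(x)w_1(\eta_1)w_2(\eta_2)w_3(\eta_3)$. By Lemmas \ref{lem:key} and \ref{lem:trace},
\[
\Big|\iint qe^{i\lambda\Phi}\cA\,w_1w_2w_3\,d\theta\,dx\Big|
\leq C(\delta\lambda^{2a+b_m}+\lambda^{-R})\prod_j\norm{w_j}_{L^\infty}.
\]
Expand $w(y,\cdot)$ in a Fourier series and multiply by a product of cutoffs. This writes it as a sum of bounded tensor products with uniformly summable coefficients. The factor $e^{-i\lambda\Phi(y,\theta)}$ is itself a tensor product of modulus one. So \eqref{eq:goal} follows from \eqref{eq:mu}.

\emph{Two waves.} Suppose that $r\geq-s-1$ and $\cO_p=\cC_p$, and take $\eps=1/(2s+2)$. Choose $\xi_1\in\cI_p$ with $g(\xi^0,\xi_1)\neq0$, and let $\tau^0=g(\xi^0,\xi^0)/(2g(\xi^0,\xi_1))$. Then $\xi_2=\xi^0-\tau^0\xi_1$ is lightlike and $g(\xi_1,\xi_2)\neq0$. Using an outgoing segment for $\xi_2$, put
\[
\Phi(x,\theta)=\tau\phi_1(x,\eta_1)+\phi_2(x,\eta_2),\qquad\theta=(\eta_1,\eta_2,\tau),\quad\theta^0=(0,0,\tau^0).
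\]
The submersion condition holds because $\xi_1$ is not tangent to $\cC_p$ at $\xi_2$. Let $v_0$ be the backward wave with phase $\phi_2$ and frequency $\lambda$. Since $\tau^0$ may vanish, we make two choices of forward waves.

If $|\lambda\tau|\geq\lambda^\eps$, let $v_1$ have phase $\phi_1$ and frequency $\lambda\tau$. If $|\lambda\tau|\leq2\lambda^\eps$, let $v_1$ and $v_2$ both have phase $\phi_1(\cdot,\eta_1)$, with frequencies $\lambda\tau+3\lambda^\eps$ and $-3\lambda^\eps$. All other factors are $\hat v$. For large $J$ these choices give \eqref{eq:product} with amplitudes $\cA_1$ and $\cA_2$. Up to $O(\lambda^{-\eps})$ they are independent of $\lambda$ and $J$, and both equal $|\det g|^{1/2}$ at $x=0$. Let $\chi_0\in C_c^\infty((-2,2))$ equal one near $[-1,1]$. Then
\[
\cA=\big(1-\chi_0(\lambda^{1-\eps}\tau)\big)\cA_1+\chi_0(\lambda^{1-\eps}\tau)\cA_2
\]
is a symbol with the required support and lower bound.

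Fix $\tau$ and expand $w$ in a Fourier series in $(\eta_1,\eta_2)$, in which its derivatives are bounded. For $\cA_1$, superposition in both variables gives the bound $C(\delta\lambda^b|\lambda\tau|^a+\lambda^{-R})$. For $\cA_2$, superpose only in $\eta_2$ and use \eqref{eq:wkb} for each $\eta_1$. This gives $C(\delta\lambda^{b+2\eps(s+1)}+\lambda^{-R})$. As $a\geq1$, both are at most $C(\delta\lambda^{a+b}+\lambda^{-R})$. Integration over the remaining variables proves \eqref{eq:goal} with $\mu_0$.
\end{proof}

\subsection{Step 3: Low frequencies}
\begin{proposition}\label{prop:low}
Every $p\in\U$ has a neighbourhood $V$ such that for each $\vartheta\in(0,1)$ there are $C$ and $L$ with
\[
\Big|\int q\psi\,dV_g\Big|\leq C\delta^\vartheta\norm\psi_{C^L},\qquad\psi\in C_c^\infty(V).
\]
\end{proposition}
\begin{proof}
Fix $\hat v$ with $\hat v(p)=1$, and put $I(\psi)=\int_Qq\hat v^{m-2}\psi\,dV_g$. Let $\cG\subset N$ be the open set of points near which the assertion holds for $I$. It contains $N\setminus Q$, and it suffices to show that $p\in\cG$. By a partition of unity and mollification, the estimate holds for $C^L$ functions supported in a given compact subset of $\cG$. Test functions given only on $Q$ will be tacitly extended across $\Sigma$.

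\emph{Geometry.} Suppose that $p\notin\cG$. Let $\gamma$ be an incoming admissible segment through $p$, and let $p_0$ be its first point outside $\cG$. This point lies between $\gamma\cap\Sigma$ and $p$, so $p_0\in\U$. Choose an outgoing admissible segment $\gamma_0$ through $p_0$ in a different direction. Normalize its optical function by $\phi_0(p_0)=0$ and $\p_t\phi_0>0$. By \eqref{eq:convex}, $\gamma_0$ has a neighbourhood $O'$ such that
\begin{equation}\label{eq:mono}
x,x'\in O',\quad x\leq x'\quad\Longrightarrow\quad\phi_0(x)\leq\phi_0(x').
\end{equation}
We apply Section \ref{sec:waves} to both segments, with base point $p_0$. For $\gamma_0$, fix a tube in $O'$, with inner end $\cE_0$, cutoff $\kappa_0$ and amplitudes $A_j$.

Since $d\phi_0(\dot\gamma)>0$ at $p_0$, a thin tube $\cN=\{|y|\leq\eps_1\}$ around $\gamma$ has coordinates $(\ell,y)$, where $\ell$ increases along the rays and equals $\phi_0$ near $p_0$. Choose $\ell_0>0$ and then $\eps_1$ so small that
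\[
\cN\cap\{\ell\leq-\ell_0\}\subset\cG,
\]
and that the box $\cN\cap\{|\ell|\leq3\ell_0\}$ lies in $O'\setminus J^-(\cE_0)$ and away from the ends of $\cN$, with $\ell=\phi_0$, $\kappa_0=1$ and $A_0\neq0$ on it. We shall prove that $\cB=\{|\ell|<\ell_0,\ |y|<\eps_1\}$ is contained in $\cG$. This contradicts the choice of $p_0$.

\emph{Backward solutions.} For $h=h_0\in C_c^\infty((-3\ell_0,\ell_0))$ put $h_j(\ell)=-\int_\ell^\infty h_{j-1}$. Let $v_h$ be the resulting backward solution along $\gamma_0$, with expansion length $J$ to be chosen. By \eqref{eq:prog} and \eqref{eq:mono},
\begin{equation}\label{eq:vanish}
v_h=0\quad\text{on the causal future of }\cN\cap\{\ell>\max\supp h\}.
\end{equation}
Indeed, every point of that future is preceded by a point of the box with $\phi_0>\max\supp h$. On the part of the box in $Q$ we claim that
\begin{equation}\label{eq:volterra}
v_h(\ell,y)=A_0(\ell,y)h(\ell)+\int_\ell^{\ell_0}K(\ell,y,\ell')h(\ell')\,d\ell',
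\end{equation}
where $K$ is independent of $h$ and has any prescribed finite smoothness if $J$ is large. The terms $A_jh_j$, $j\geq1$, have this form. The remainder in \eqref{eq:prog} is the integral of $h(\ell')$ against a constant multiple of
\[
G^*\big(\kappa_0(\ell'-\phi_0)_+^{J-1}\square_gA_J\big).
\]
By Proposition \ref{prop:lin} this function has the required joint smoothness in $(x,\ell')$. By \eqref{eq:mono} it vanishes at points of the box with $\ell>\ell'$. This proves \eqref{eq:volterra}. If the box meets $\Sigma$, we extend $K$ to the whole box with the same smoothness. Note also that $\norm{v_h}_{C^L(Q)}$ and $\norm{v_h|_\Sigma}_{(-r)}$ are controlled by a number of derivatives of $h$ that does not depend on $J$.

\emph{Induction.} Fix $\vartheta$ and define $\lambda\geq1$ by $\lambda^{2s+2}\delta=\delta^\vartheta$. We show by induction on $j\geq0$ that for every compact $Z\subset\cB\cup\cG$ there are $C,L$ with
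\begin{equation}\label{eq:ind}
|I(\psi)|\leq C(\delta^\vartheta+\lambda^{-j})\norm\psi_{C^L},\qquad\supp\psi\subset Z.
\end{equation}
For large $j$ this gives $\cB\subset\cG$. The case $j=0$ is trivial. In the induction step we may assume $Z\subset\cB$.

Let $h$ and $\chi$ be supported in fixed compact subsets of $(-3\ell_0,\ell_0)$ and $\{|y|<\eps_1\}$. Let $v_1,v_2$ be forward waves along $\gamma$ of frequencies $\lambda$ and $-\lambda$. Their initial amplitudes are $\chi$ and a fixed cutoff equal to one on $\supp\chi$. By \eqref{eq:vanish} their expansions are valid wherever $v_h\neq0$. Taking these long enough, we get
\[
v_hv_1v_2=v_h\big(\widetilde A^2\chi(y)+\lambda^{-1}e_\lambda\big)+O(\lambda^{-j-1})\quad\text{on }Q.
\]
Here $\widetilde A>0$ solves the first transport equation on $\cN$ with initial value one, and $e_\lambda$ is bounded in $C^\infty$. The function $v_he_\lambda$ is supported in a fixed compact subset of $\cB\cup\cG$. Apply \eqref{eq:key} to the left side and the induction hypothesis to $v_he_\lambda$. For some $L_1$ independent of $J$ this gives
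\begin{equation}\label{eq:tensor}
|I(\widetilde A^2\chi v_h)|\leq C(\delta^\vartheta+\lambda^{-j-1})\norm h_{C^{L_1}}\norm\chi_{C^{L_1}}.
\end{equation}
Let $L_0$ be the order in the estimate for $I$ on the compact set $\cN\cap\{\ell\leq-\ell_0\}\subset\cG$. Enlarge $L_1$ so that $\norm{\chi v_h}_{C^{L_0}}\leq C\norm h_{C^{L_1}}\norm\chi_{C^{L_1}}$. Put $L_2=2L_1+n+2$, and now fix $J$ so that $K\in C^{L_2}$.

Given $\psi$ supported in $Z$, solve on $-3\ell_0\leq\ell\leq\ell_0$ the Volterra equation
\[
A_0F(\ell,y)+\int_\ell^{\ell_0}K(\ell,y,\ell')F(\ell',y)\,d\ell'=\widetilde A^{-2}\psi.
\]
Its solution satisfies $\norm F_{C^{L_2}}\leq C\norm\psi_{C^{L_2}}$ and vanishes near $\ell=\ell_0$ and near $|y|=\eps_1$. Cut $F$ off in $-3\ell_0<\ell<-2\ell_0$, which preserves the equation for $\ell\geq-2\ell_0$. A Fourier expansion, multiplied by fixed cutoffs, gives
\[
F=\sum_\nu h^\nu(\ell)\chi^\nu(y),\qquad
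\sum_\nu\norm{h^\nu}_{C^{L_1}}\norm{\chi^\nu}_{C^{L_1}}\leq C\norm\psi_{C^{L_2}}.
\]
Let $\psi'=\widetilde A^2\sum_\nu\chi^\nu v_{h^\nu}$. By \eqref{eq:vanish} and \eqref{eq:volterra}, the function $\psi-\psi'$ on $Q$ is supported in $\cN\cap\{\ell\leq-2\ell_0\}$. Hence $|I(\psi-\psi')|\leq C\delta^\vartheta\norm\psi_{C^{L_2}}$. Summing \eqref{eq:tensor} bounds $I(\psi')$, and \eqref{eq:ind} follows for $j+1$.
\end{proof}

\subsection{Step 4: Summation over frequencies}
By compactness of $W$ it suffices to estimate $F=\rho q$, where $\rho$ is a cutoff supported near a point $p\in W$. Fix $\vartheta\in(\sigma,1)$. Proposition \ref{prop:low} gives $\norm{\Delta_\lambda F}_{L^\infty}\leq C\delta^\vartheta\lambda^{L+n+1}$. With $\lambda_0=\delta^{-(\vartheta-\sigma)/(L+n+1)}$ we obtain
\begin{equation}\label{eq:sum}
\sum_{\lambda\leq\lambda_0}\norm{\Delta_\lambda F}_{L^\infty}\leq C\delta^\sigma,\qquad
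\norm{\Delta_\lambda F}_{L^\infty}\leq C\delta\lambda^\mu\quad(\lambda>\lambda_0).
\end{equation}
The second bound is Proposition \ref{prop:high}, with $R$ so large that $\lambda_0^{-R}\leq\delta$.

Since $F$ may jump across $\Sigma$, we use a one-sided mollifier. Choose $\chi\in C_c^\infty(\{x^n>0\})$ with integral one and vanishing moments of orders $1,\dots,k-1$, and put $M_\tau F(y)=\int F(y+x/\tau)\chi(x)\,dx$. Taylor's formula gives $|F-M_\tau F|\leq C\tau^{-k}$ at points of $Q$. As $\hat\chi$ is a Schwartz function,
\[
\norm{M_\tau\Delta_\lambda F}_{L^\infty}\leq C\min\big(1,(\tau/\lambda)^{\mu+1}\big)\norm{\Delta_\lambda F}_{L^\infty}.
\]
Since $\mu>0$, \eqref{eq:sum} now gives $\norm F_{L^\infty}\leq C(\tau^{-k}+\delta^\sigma+\delta\tau^\mu)$. The choice $\tau=\delta^{-1/(k+\mu)}$ proves Theorem \ref{thm:stab}.

Under the assumptions of Theorem \ref{thm:vis}(a), Lemma \ref{lem:crit} gives $\cO_p=\cC_p$ for $p\in W$. The same argument then applies with $\mu_0$ and $\sigma_0$.\qed

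\section{Proof of optimality: Theorems \ref{thm:opt} and \ref{thm:vis}(b)}\label{sec:lower}
We first verify the examples of (H) given in the introduction.

\begin{lemma}\label{lem:H}
Condition {\rm(H)} holds for all sufficiently small $T$. If $g=-dt^2+g_0$, it holds for all $T<2\max_\Omega\operatorname{dist}(\cdot,\p\Omega)$.
\end{lemma}
\begin{proof}
Near a point of $\{0\}\times\p\Omega$ there are two optical functions $\psi_\pm$ equal to $t$ on $\R\times\p\Omega$. Their normal derivatives are non-zero and opposite. So they are part of a coordinate system, and we may label them so that $\psi_-<t<\psi_+$ over the interior of $\Omega$. Choose $p_*$ within distance $O(T)$ of that point, with $\psi_-(p_*)=0$ and $\psi_+(p_*)=T$. For small $T$, causal curves through $p_*$ stay in the chart while $0\leq t\leq T$.

The ray of $\psi_-$ through $p_*$ meets $\Sigma$ at $t=0$. If any causal curve runs from $z\in\Sigma$ to $p_*$, then $0\leq t(z)=\psi_-(z)\leq\psi_-(p_*)=0$, so it is this ray. The same argument applies to $\psi_+$ in the future, and the two rays differ. Nearby points with $0<\psi_-<\psi_+<T$ are joined to $\Sigma^\circ$ by both rays and so belong to $\U$.

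In the product case take $p_*=(T/2,x_*)$, where $x_*$ is at distance $T/2$ from $\p\Omega$ on a longer geodesic that minimizes the distance to $\p\Omega$. The shortest path from $x_*$ to $\p\Omega$ is then unique, and traversing it in its two directions gives the two geodesics in (H).
\end{proof}

\subsection{Step 1: Choice of the point and the frequency}
For $p$ in the interior of $Q$, let $\Gamma_-(p)$ and $\Gamma_+(p)$ consist of the covectors in $\cC_p$ whose geodesics meet $\Sigma$ in the past and in the future of $p$, respectively. Put $j_0=3$ for Theorem \ref{thm:opt} and $j_0=2$ for Theorem \ref{thm:vis}(b).

Use coordinates $x=(x^0,x')$ centred at $p$, with $x^0=t-t(p)$. Each half of $\cC_p$ is a graph over the spatial components $\zeta'\in\R^n\setminus0$. For $\zeta\in\cC_p$ let $\varphi(x,\zeta)$ be the local solution of the eikonal equation with $\varphi=x'\cdot\zeta'$ at $x^0=0$ and $d_x\varphi(0,\zeta)=\zeta$. By uniqueness, $\varphi(x,c\zeta)=c\varphi(x,\zeta)$ for all real $c\neq0$.

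We choose $p\in\U\setminus\Sigma$, closed conic neighbourhoods $\Gamma_\pm\subset\cC_p$ of $\Gamma_\pm(p)$, and a closed ball $\Xi\subset\R^{n+1}\setminus0$ with the following property. Consider fewer than $j_0$ covectors $\zeta_j$, all in $\Gamma_-$ except possibly one, $\zeta_0\in\Gamma_+$. Let $\zeta$ be their sum. Then, for $\xi\in\Xi\cup(-\Xi)$ and $\lambda>0$,
\begin{equation}\label{eq:nonres}
|\lambda\xi+\zeta|\geq c(\lambda+|\zeta|),\qquad
\Big\|\sum_j\varphi(\cdot,\zeta_j)\Big\|_{C^L}\leq C_L|\zeta|,\qquad|\zeta_0|\leq C|\zeta|.
\end{equation}

If $j_0=2$, take $p$ in the interior of $W$, $\Gamma_\pm=\cC_p$, and any $\Xi$ disjoint from $\cC_p$.

If $j_0=3$, then by (H) the sets $\Gamma_\pm(p_*)$ consist of the multiples of two independent covectors $\omega_\pm$. As $n+1\geq3$, we can choose $\Xi$ disjoint from the hyperplane $\omega_-^\perp$ and from the plane spanned by $\omega_-$ and $\omega_+$. Since $\Sigma$ is compact, the condition $\zeta\in\Gamma_\pm(p)$ is closed in $(p,\zeta)$. For $p\in\U$ close to $p_*$ we may therefore take $\Gamma_\pm$ to be the union of a graph over a narrow convex cone about $\omega_\pm'$ and the negative of this graph.

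A sum of elements of $\Gamma_-$ and $\Gamma_+$ is then close in direction to the plane, and its length is comparable to the sum of their lengths. The same holds for a single element, and for two elements in the same half of $\Gamma_-$. In these cases \eqref{eq:nonres} follows by homogeneity. If $\zeta_1,\zeta_2$ lie in opposite halves of $\Gamma_-$, then $\zeta=\zeta_1-(-\zeta_2)$ is a chord of a graph with nearly constant gradient. Its direction is thus close to the tangent hyperplane $\omega_-^\perp$. The sum of the phases is $\varphi(\cdot,\zeta_1)-\varphi(\cdot,-\zeta_2)$, which is $O(|\zeta|)$ in $C^L$ by the mean value theorem. This proves \eqref{eq:nonres}.

\subsection{Step 2: Linear waves near the point}
From now on $v$ is any forward solution with boundary value $f\in H_0^{s+1}(\Sigma)$ of norm at most $\eps_0$, and $v_0$ is any backward solution with $f_0\in C_c^\infty(\Sigma^\circ)$, $\norm{f_0}_{(-r)}\leq1$. All bounds are uniform in $f$ and $f_0$.

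\begin{lemma}\label{lem:lax}
In a fixed ball about $p$ we have
\[
v=\int_{\Gamma_-}e^{i\varphi(x,\zeta)}A(x,\zeta)F(\zeta)\,d\zeta'+v^\infty,\qquad
v_0=\int_{\Gamma_+}e^{i\varphi(x,\zeta)}A(x,\zeta)F_0(\zeta)\,d\zeta'+v_0^\infty.
\]
Here $A$ is a fixed classical amplitude of order zero, $\langle\zeta\rangle^{s+1}F$ and $\langle\zeta\rangle^{-r}F_0$ are bounded in $L^2$, and $v^\infty,v_0^\infty$ are bounded in $C^\infty$.
\end{lemma}
\begin{proof}
The Cauchy data of $v$ at $x^0=0$ are bounded in $H^{s+1}\times H^s$. We claim that near $p$ those of $v_0$ are bounded in $H^\alpha\times H^{\alpha-1}$ by $C\norm{f_0}_{(\alpha)}$, for every real $\alpha$. For integers $\alpha\geq1$ this is Proposition \ref{prop:lin}. For $\alpha=-j$, $j\in\N$, solve $\square_gu=0$ for $x^0\geq0$ with zero boundary value and Cauchy data in $H^{j+1}\times H^j$ supported near $p$. Its normal derivative is bounded in $H^j$ and vanishes near $x^0=0$. Green's formula for $u$ and $v_0$ gives the claim by duality. Interpolation gives all $\alpha$, in particular $\alpha=-r$.

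We now use the geometric optics solution of the Cauchy problem \cite[Chapter VIII, \S3]{Taylor}. It represents a solution near $p$, modulo a smooth function, by an integral as above over all of $\cC_p$, with $A$ elliptic. On each half of $\cC_p$ the density is the Fourier transform of a distribution obtained from the Cauchy data by pseudodifferential operators of orders $0$ and $-1$. The wave front set of this distribution is the spatial projection of the corresponding half of the wave front set of the solution over $x^0=0$. The $L^2$ bounds follow.

The solution $v$ vanishes outside $J^+(\Sigma)$. A geodesic with covector outside $\Gamma_-(p)$, followed backwards, reaches this region without meeting $\Sigma$. By interior propagation of singularities, the wave front set of $v$ at $p$ lies in $\Gamma_-(p)$. Likewise that of $v_0$ lies in $\Gamma_+(p)$. This remains true for all $f_0$ in the completion under $\norm\cdot_{(-r)}$, for which $v_0$ is defined by \eqref{eq:green}. The same statements hold at nearby points. After the distributions above are cut off to a small fixed neighbourhood of $p$, the densities therefore decay rapidly outside $\Gamma_-$ and $\Gamma_+$, respectively. We include these parts in $v^\infty$ and $v_0^\infty$. The closed graph theorem gives the uniform $C^\infty$ bounds.
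\end{proof}

Fix a small $\eps>0$ and a real cutoff $\rho$, with $\rho(p)=1$, supported in a small closed ball about $p$ in $\U\setminus\Sigma$. In Theorem \ref{thm:opt} we let $W$ be this ball, and in Theorem \ref{thm:vis}(b) we take the ball inside $W$. Write
\[
\rho v=v^\lo+v^\hi,\qquad\rho v_0=v_0^\lo+v_0^\hi,
\]
where the high parts are $\rho$ times the integrals over $|\zeta|>\eps\lambda$. For a function $u$ put $|u|_\alpha=\sup_{x^0}\norm{u(x^0,\cdot/\lambda)}_{H^\alpha(\R^n)}$. At each fixed time the integral operator in Lemma \ref{lem:lax}, multiplied by $\rho$, is bounded from $L^2(\langle\zeta\rangle^{2\alpha}d\zeta')$ to $H^\alpha$. Rescaling gives
\begin{equation}\label{eq:hi}
|v^\hi|_{s+1}\leq C\lambda^{-a},\qquad|v_0^\hi|_{-r}\leq C\lambda^{-b}.
\end{equation}
By the Cauchy--Schwarz inequality, $F$ is bounded in $L^1$, and for every $L$
\begin{equation}\label{eq:lo}
\norm{v^\lo(\cdot/\lambda)}_{C^L}\leq C_L,\qquad\norm{v_0^\lo(\cdot/\lambda)}_{C^L}\leq C_LB_\lambda,\qquad
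B_\lambda=\begin{cases}1,&b>0,\\ \lambda^{1-b},&b\leq0.\end{cases}
\end{equation}

\subsection{Step 3: The term linear in the potential}
Take a finite-dimensional space of real Schwartz functions on $\R^{n+1}$ with Fourier support in $\Xi\cup(-\Xi)$. Its dimension will be fixed in Step 4, independently of $\lambda$. For $K$ in a small sphere $\mathbb S$ about the origin of this space, set
\[
q=\lambda^{-k}\rho^{m+1}K(\lambda x)|\det g|^{-1/2},\qquad q_1=q,\quad q_2=-q.
\]
Uniformly in $K\in\mathbb S$ and large $\lambda$,
\begin{equation}\label{eq:size}
\norm q_{C^k}\leq c_0,\qquad\norm q_{L^\infty(W)}\geq c\lambda^{-k}.
\end{equation}
We claim that
\begin{equation}\label{eq:linear}
\Big|\int qv_0v^m\,dV_g\Big|\leq C\lambda^{-k-n-1-(j_0-1)a-b_m}.
\end{equation}
The integral equals $\lambda^{-k}\int K(\lambda x)(v_0^\lo+v_0^\hi)(v^\lo+v^\hi)^m\,dx$. We expand the product.

Consider a term with fewer than $j_0$ high factors, and let $\zeta$ be the sum of their frequencies. Insert the Fourier integral of $K$ and the integrals of Lemma \ref{lem:lax}, assigning phase zero to $v^\infty$ and $v_0^\infty$. The low factors contribute $O(\eps\lambda)$ to the phase in every $C^L$. By \eqref{eq:nonres}, the total phase is $O(\lambda+|\zeta|)$ in every $C^L$. If $\eps$ and $\supp\rho$ are small, its gradient has length at least $c'(\lambda+|\zeta|)$ on $\supp\rho$. So the $x$-integral is $O((\lambda+|\zeta|)^{-R})$ for every $R$. The frequency in $v_0$ is $O(\lambda+|\zeta|)$, and $F$ is bounded in $L^1$. We may thus integrate over all frequencies, and the term decays rapidly in $\lambda$.

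In the remaining terms substitute $x\mapsto x/\lambda$, which gives a factor $\lambda^{-n-1}$. Use \eqref{eq:hi} and \eqref{eq:lo}, the fact that $K\in L^1(\R;H^{s+1}(\R^n))$, the algebra property of $H^{s+1}(\R^n)$, and $r\leq s$. Apart from the factor $\lambda^{-k-n-1}$, a term containing $v_0^\hi$ is $O(\lambda^{-(j_0-1)a-b})$. A term containing $v_0^\lo$ is $O(B_\lambda\lambda^{-j_0a})$. Terms of the second kind occur only if $m\geq j_0$, and then $b_m\leq a$. Since $a\geq1$ and $b_m\leq b$, we have $B_\lambda\lambda^{-a}\leq\lambda^{-b_m}$ in this case. This proves \eqref{eq:linear}.

\subsection{Step 4: The higher order terms}
Let $u_\pm$ solve \eqref{eq:main} with the potentials $\pm q$ and boundary value $f$. By \eqref{eq:green},
\begin{equation}\label{eq:exact}
\int_\Sigma f_0\big(\Lambda_q(f)-\Lambda_{-q}(f)\big)\,dS=\int_Qqv_0(u_+^m+u_-^m)\,dV_g.
\end{equation}
Put $d=\min(a,b)$. We show that for each large $\lambda$ there is $K\in\mathbb S$, independent of $f$ and $f_0$, with
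\begin{equation}\label{eq:nonlinear}
\Big|\int qv_0(u_+^m+u_-^m-2v^m)\,dV_g\Big|\leq C\lambda^{-3k-1-d}.
\end{equation}

For integers $n/2<j\leq s+1$ let $\norm u_{X^j}=\sum_{i\leq j}\lambda^{n/2-i}\norm u_{E^i}$. This is the $E^j$ norm after rescaling in charts. Hence $X^j$ is an algebra embedded in $L^\infty$, uniformly in $\lambda$. Multiplication by elements of $E^{s+1}$ is uniformly bounded on $X^j$, and so is $G$ on functions vanishing near $t=0$. Moreover $\norm q_{X^j}\leq C\lambda^{-k}$. The rescaling argument of Step 3 gives
\begin{equation}\label{eq:crude}
\Big|\int qv_0Y\,dV_g\Big|\leq C\lambda^{-k-n-1}B_\lambda\norm Y_{X^{s+1}}.
\end{equation}

We have $u_\pm-v=\mp G(qu_\pm^m)=O(\lambda^{-k})$ in $X^{s+1}$. Substitute this equation into itself three times. In $u_+^m+u_-^m$ the terms of degrees one and three in $q$ cancel, and
\[
u_+^m+u_-^m=2v^m+2S(v)+O(\lambda^{-4k})\quad\text{in }X^{s+1},
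\]
where
\[
S(v)=mv^{m-1}w_2+\binom m2v^{m-2}w_1^2,\qquad w_1=-G(qv^m),\quad w_2=-mG(qv^{m-1}w_1).
\]
Here $\norm{S(v)}_{X^{s+1}}\leq C\lambda^{-2k}$. If $d\leq n$, then \eqref{eq:crude} already gives \eqref{eq:nonlinear} for every $K$.

Let $d>n$. Since $d\leq2k$, the remainder $O(\lambda^{-4k})$ is still handled by \eqref{eq:crude}. Let $l$ be the largest integer below $d$, so that $n\leq l\leq s$. By Lemma \ref{lem:lax} and the Cauchy--Schwarz inequality, $v$ and $v_0$ are bounded in $C^l$ near $\supp\rho$. Let $P$ and $P_0$ be their Taylor polynomials of degree $l-1$ at $p$. For $j\leq m$, the derivatives of order $i\leq n$ of $v^j-P^j$ are $O(|x|^{l-i})$. Thus $\norm{q(v^j-P^j)}_{X^n}\leq C\lambda^{-k-l}$. Replacing $v$ by $P$ therefore changes $w_1$ by $O(\lambda^{-k-l})$ and $w_2$ by $O(\lambda^{-2k-l})$ in $X^n$. On $\supp\rho$ we get
\[
|v_0S(v)-P_0S(P)|\leq C\lambda^{-2k}(\lambda^{-l}+|x|^l),
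\]
and hence
\[
\int qv_0S(v)\,dV_g=\int qP_0S(P)\,dV_g+O(\lambda^{-3k-n-1-l}).
\]
The integral on the right is a polynomial of degree at most $3m-1$ in the coefficients of $P_0$ and $P$. Such polynomials form a real vector space whose dimension $D$ depends only on $n,m,l$. For fixed $\lambda$, our polynomial is a continuous and odd function of $K$, being cubic in $q$. Take $\mathbb S$ of dimension $D$. By the Borsuk--Ulam theorem the polynomial vanishes identically for some $K\in\mathbb S$. Since $l\geq d-1$, this proves \eqref{eq:nonlinear}.

It remains to compare exponents. The assumptions of both theorems give $2k\geq s+1-r_m=a+b_m+n$, and always $2k\geq2s+2=2a+n$. As $d=\min(a,b_m)$, these imply $3k+1+d\geq k+\mu$. For $j_0=3$ we combine \eqref{eq:linear}, \eqref{eq:exact} and \eqref{eq:nonlinear}, and take the supremum over $f_0$, to obtain
\[
\sup_f\norm{\Lambda_{q_1}(f)-\Lambda_{q_2}(f)}_{H^r(\Sigma)}\leq C\lambda^{-k-\mu}.
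\]
Choose $\lambda$ so that the right side equals $\delta$. Then \eqref{eq:size} gives $\norm{q_1-q_2}_{L^\infty(W)}\geq c\delta^{k/(k+\mu)}$, which is Theorem \ref{thm:opt}. For $j_0=2$ the same inequalities hold with $\mu_0\leq\mu$ in place of $\mu$, and Theorem \ref{thm:vis}(b) follows.\qed

\end{document}
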